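\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\calA{{\mathcal A}} \def\calAbar{{\overline{\calA}}}
\def\calB{{\mathcal B}} \def\calC{{\mathcal C}}
\def\calG{{\mathcal G}} \def\calO{{\mathcal O}}
\def\calV{{\mathcal V}} \def\calX{{\mathcal X}}
\def\calY{{\mathcal Y}} \def\calZ{{\mathcal Z}}
\def\dbA{{\mathbb A}} \def\dbF{{\mathbb F}} \def\dbP{{\mathbb P}}
\def\grA{{\mathfrak A}} \def\grB{{\mathfrak B}} \def\grS{{\mathfrak S}}
\def\bfe{{\mathbf e}} \def\bfi{{\mathbf i}} \def\bfj{{\mathbf j}}
\def\eps{\varepsilon}
\def\le{\leqslant} \def\ge{\geqslant}

\begin{document}
\title[Exceptional sets in function fields]{Asymptotically optimal relations
between exceptional sets in function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
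\subjclass[2020]{11P05, 11T55, 11B30}
\keywords{Exceptional sets, Waring's problem, function fields, polynomial method}

\begin{abstract}
A conjecture of Kawada and Wooley predicts that adjoining one $k$th power to an
additive problem divides any power-saving bound for its exceptional set up to $N$
by $N^{1/k}$. We prove this prediction in $\dbF_q[t]$, for every $k$ smaller than
the characteristic, apart from a relative error of order $\log k/\log q$ in the
exponent. The initial problem is arbitrary, and the $k$th powers may be replaced
by the values of any polynomial of degree $k$ on any set of high density.
\end{abstract}
\maketitle

\section{Introduction}
Each variable added to an additive problem ought to remove a large share of the
remaining exceptions. Kawada and Wooley \cite{KW} showed how to measure this effect
with no knowledge of the original problem beyond the size of its exceptional set.
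They also proposed a conjecture on its true extent (see
\cite[Conjecture 7.2 and Corollary 7.3]{KW}). For $k$th powers, it predicts that
when a problem has at most $N^\theta$ exceptions up to $N$, with $\theta<1$, one
further summand divides their number by about $N^{1/k}$. They confirmed this for
squares. When $k\ge 3$, their method, which rests on an inequality of Davenport
\cite{Dav}, attains the full saving only for $\theta\le 2/k$. Our purpose is to
treat all $k$ and all $\theta<1$ in the polynomial ring over a large finite field.
The problem over the integers is not settled here.

We begin with some notation. Let $k\ge 2$, let $\dbF_q$ be a finite field of
characteristic $p>k$, and put $\dbA=\dbF_q[t]$. Write $\dbA_n$ for the set of
polynomials of degree less than $n$. When $\calC\subseteq\dbA$, we put
$\overline{\calC}=\dbA\setminus\calC$ and $|\calC|_n=|\calC\cap\dbA_n|$, and we
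denote the $s$-fold sumset of $\calC$ by $s\calC$. Following \cite{KW}, we say that
$\calX\subseteq\dbA$ has {\it high density} if, for each $\eps>0$, one has
$|\calX|_n>q^{(1-\eps)n}$ for all large $n$. The irreducible polynomials in a
reduced residue class provide an example.

Fix such a set $\calX$, together with a polynomial
$$f(x)=a_kx^k+\dots+a_1x+a_0\in\dbA[x]$$
of degree $k$. Let $g$ be the largest of the degrees of the $a_j$. Our main
parameter is a large integer $n$, and we write
$$m=kn+g,\quad P=q^n,\quad N=q^m,\quad \calV=\{f(x):x\in\calX\cap\dbA_n\}.$$
Thus $\calV\subseteq\dbA_m$, $|\dbA_m|=N$ and $N\asymp P^k$. The losses in our
estimates are governed by the number
$$\kappa=\frac{\log(7k^2)}{\log q}.$$

\begin{theorem}\label{theorem1.1}
Let $0\le\theta<1-\kappa$, and suppose that $\calA\subseteq\dbA$ satisfies
$|\calAbar|_m\le N^\theta$. Then
$$\left|\overline{\calA+\calV}\right|_m\ll
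P^{\eps-1+\kappa/(1-\theta)}\left|\calAbar\right|_m.$$
\end{theorem}

A power of $P$ is saved throughout the stated range of $\theta$, which is non-empty
as soon as $q>7k^2$. Given $\theta<1$ and $0<\eta<1$, the saving is at least
$P^{1-\eta}$ whenever $q>(7k^2)^{1/(\eta(1-\theta))}$. No general bound can save
more than $P$. Indeed, if $\calZ\subseteq\dbA_m$ and $\calA$ is the complement of
$\calZ-\calV$, then $|\calAbar|_m\le P|\calZ|$, while $\calA+\calV$ misses all of
$\calZ$.

It is instructive to compare Theorem \ref{theorem1.1} with what mean value
estimates supply. Chow and Dietmann \cite{CD} have recently shown that $O(k)$
variables suffice in Waring's problem over the integers. In $\dbF_q[t]$, with $q$
large, the geometric work of Sawin \cite{Saw} and Hase-Liu \cite{HL} gives the
asymptotic formula in a linear number of variables, the latter reaching the
square-root barrier. Suppose that one had the ideal $2k$th moment estimate,
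Hypothesis $K^*$, so that $|k\calV|\gg N^{1-\eps}$. Pl\"unnecke's inequality would
then give
$$|\calZ+\calV|\gg N^{-\eps}|\calZ|(N/|\calZ|)^{1/k},$$
and the resulting saving in Theorem \ref{theorem1.1} would be
$N^{(1-\theta)/(k-1)}$. For $\theta=\frac12$ and large $k$ this is about $P^{1/2}$,
whereas we obtain $P^{1-2\kappa}$.

The source of this advantage is the following estimate, in which nothing is assumed
about the set $\calZ$.

\begin{theorem}\label{theorem1.2}
Let $1\le s\le k$. Then, for every finite set $\calZ\subseteq\dbA$, one has
$$|\calZ+s\calV|\gg N^{-\kappa-\eps}\min\{P^s|\calZ|,N\}.$$
\end{theorem}

When $\calZ\subseteq\dbA_m$, the minimum here is the trivial upper bound for the
left hand side. In particular, several variables may be adjoined at the cost of
just one factor $N^\kappa$.

\begin{corollary}\label{corollary1.3}
Under the hypotheses of Theorem \ref{theorem1.1}, one has
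$$\left|\overline{\calA+s\calV}\right|_m\ll
N^{\kappa+\eps-s/k}\left|\calAbar\right|_m\qquad(1\le s\le k).$$
If also $s>k(\theta+\kappa)$ and $n$ is large, then $\dbA_m\subseteq\calA+s\calV$.
\end{corollary}

The last condition always holds when $s=k$. This is the counterpart of the relation
$G(k)\le G_1(k)+k$ derived conditionally in \cite[\S7]{KW}.

We make no use of exponential sums. In \S2 we show that adding $\calV$ to a set
enlarges it almost as much as does adding the multiples of a fixed $(k-1)$th power.
The reason is that, seen from a point near infinity, the variety parametrised by
$f$ looks like its tangent space. We convert this observation into a count by the
polynomial method of Dvir \cite{Dvi}, with multiplicities as in Dvir, Kopparty,
Saraf and Sudan \cite{DKSS}. The result may be viewed as a version for finite sets
of Terracini's lemma on joins of varieties. In \S3 we show that a set occupies
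nearly as many residue classes as it can, modulo a power of a suitable irreducible
polynomial. Here we adapt the work of Kalev and Ta-Shma \cite{KT} on expander
graphs. The two estimates are combined in \S4, and \S5 contains a refinement and
some remarks on the integers.

Statements involving $\eps$ are asserted for each $\eps>0$ and all sufficiently
large $n$, and $\eps$ may change its value from line to line. Implicit constants
may depend on $\eps$, $q$, $f$, $\calX$ and $\theta$, but never on $\calA$ or
$\calZ$.

\section{The basic inequality}
In this section $n$ is fixed, and $X$ is a non-empty subset of $\dbA_n$. Put
\begin{equation}\label{2.1}
c=\lfloor\log_2(q^n/|X|)\rfloor,\qquad d=n-c-1,\qquad b=m-kd-1,
\end{equation}
and assume that $d\ge1$. When $\pi\in\dbA$ has degree $d$, write
$$L(\pi)=\pi^{k-1}\dbA\cap\dbA_m.$$
This is a vector space over $\dbF_q$ of dimension $m-(k-1)d=n-c+b$.

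\begin{theorem}\label{theorem2.1}
Let $s\ge1$, and let $\pi_1,\dots,\pi_s\in\dbA$ have degree $d$. Then for every
$\calZ\subseteq\dbA_m$, one has
$$|\calZ+sf(X)|\ge(7ks)^{-m}q^{-sb}\,|\calZ+L(\pi_1)+\dots+L(\pi_s)|.$$
\end{theorem}

Some preparation is required. Let $\Omega$ be an algebraic closure of $\dbF_q$. We
identify a polynomial in $t$ with its vector of coefficients. Then
$\dbA_n=\dbF_q^n$, and $f$ becomes a polynomial map $\Omega^n\to\Omega^m$ of degree
at most $k$. When $L$ is a subspace of $\dbF_q^m$, we write $L_\Omega$ for its span
in $\Omega^m$.

The Hasse derivatives of a polynomial $Q$ are defined by
$Q(z+h)=\sum_\bfi Q^{(\bfi)}(z)h^\bfi$. We say that $Q$ {\it vanishes to order
$\mu$} at $z$ when $Q^{(\bfi)}(z)=0$ for all $|\bfi|<\mu$. In this case $Q^{(\bfi)}$
vanishes to order $\mu-|\bfi|$ at $z$, and if $\phi$ is a polynomial map with
$\phi(x)=z$, then $Q\circ\phi$ vanishes to order $\mu$ at $x$ (see
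\cite[\S2]{DKSS}).

Let $\nu\ge2m$ be an integer, which will ultimately tend to infinity, and put
$$D=3q\nu\quad\text{and}\quad M=6k\nu,\quad\text{so that}\quad kD=\tfrac12Mq.$$
For any set $S\subseteq\Omega^m$, let $I(S,\mu)$ be the space of polynomials over
$\Omega$, of degree at most $D$, that vanish to order $\mu$ at every point of $S$.
Denote by $H(S,\mu)$ its codimension in the space of all polynomials of degree at
most $D$ in $m$ variables. On counting linear conditions, one sees that
\begin{equation}\label{2.2}
H(S,\mu)\le|S|\binom{\mu+m-1}{m}.
\end{equation}

Our first step is to pass from $X$ to a variety of small codimension.

\begin{lemma}\label{lemma2.2}
Let $\grS$ be the space of polynomials on $\Omega^n$, of degree at most $kD$, that
vanish to order $M$ on $X$. Then there is an irreducible variety
$W\subseteq\Omega^n$, with $\dim W\ge n-c$, on which every member of $\grS$
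vanishes.
\end{lemma}

\begin{proof}
Suppose that the common zeros of $\grS$ form a set of dimension less than $n-c$,
and put $r=c+1$. We choose polynomials $R_1,\dots,R_n$ in turn, so that the common
zeros of $R_1,\dots,R_j$ have dimension at most $n-j$. When $j\le r$, each
component of dimension $n-j+1$ surviving from the previous stage has dimension at
least $n-c$. The members of $\grS$ vanishing on it therefore form a proper
subspace. Since $\Omega$ is infinite, we may take $R_j\in\grS$ outside all of these
subspaces. When $j>r$, we choose $R_j$ in the same way from the span of the
polynomials $x_i^q-x_i$ $(1\le i\le n)$, whose common zeros are finite in number.

The system $R_1=\dots=R_n=0$ has finitely many solutions. Each point of $X$ is a
solution of intersection multiplicity at least $M^r$, since this multiplicity is no
smaller than the product of the orders of vanishing. By B\'ezout's inequality, the
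sum of the multiplicities is at most the product of the degrees (see
\cite[\S\S12.3 and 12.4]{Ful} for both facts). Hence
$$|X|M^r\le(\tfrac12Mq)^rq^{n-r}.$$
It follows that $|X|\le2^{-c-1}q^n$, and this contradicts (\ref{2.1}).
\end{proof}

Next we move to infinity along $W$.

\begin{lemma}\label{lemma2.3}
Let $\pi\in\dbA$ have degree $d$. Then there is an irreducible variety
$U\subseteq L(\pi)_\Omega$, with $\dim U\ge n-c$, such that for all
$S\subseteq\Omega^m$ and $\mu\ge1$, one has
$$H(S+f(X),\mu+M)\ge H(S+U,\mu).$$
\end{lemma}

\begin{proof}
Take $W$ from Lemma \ref{lemma2.2}. Its points at infinity form a projective
variety of dimension at least $n-1-c$ in $\dbP^{n-1}$. The multiples of $\pi$ in
$\Omega[t]$ of degree less than $n$ form a vector space of dimension $c+1$, and so
define a linear subspace of $\dbP^{n-1}$ of dimension $c$. These two varieties must
meet. Thus $W$ has a point at infinity represented by a non-zero multiple $x_0$ of
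$\pi$.

Let $K$ be an algebraic closure of $\Omega((\tau))$, with its usual absolute value,
and let $\calO$ be its valuation ring. The residue field is $\Omega$, and we denote
reduction by a tilde. Choose a curve in $W$ whose closure contains the above point
at infinity, and parametrise a branch through this point. We obtain a point
$x^*=\lambda\xi$ of $W(K)$, where $\lambda\in K$, $|\lambda|>1$, $\xi\in\calO^n$ and
$\tilde\xi=x_0$. Define
$$W'=\{h\in K^n:x^*+\lambda^{1-k}h\in W(K)\}.$$
This is an irreducible variety over $K$, of dimension $\dim W$, containing $0$. Now
the reduction of an irreducible projective variety over $K$ is a closed set, all of
whose components have the dimension of that variety (see
\cite[Chapter II, \S8]{Mum}). On applying this to the projective closure of $W'$,
we find that $\{\tilde h:h\in W'\cap\calO^n\}$ contains an irreducible variety $Y$
of dimension $\dim W$. We put
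$$U=ka_kx_0^{k-1}Y.$$
Since $p\nmid k$, multiplication by $ka_kx_0^{k-1}$ is an injective linear map from
$\Omega^n$ into $L(\pi)_\Omega$. So $U$ is an irreducible subvariety of
$L(\pi)_\Omega$ of dimension at least $n-c$.

For $h\in\calO^n$, write $\Delta(h)=f(x^*+\lambda^{1-k}h)-f(x^*)$. The binomial
theorem gives
$$\Delta(h)=\sum_{j=1}^k\sum_{i=1}^j\binom{j}{i}a_j\lambda^{j-ik}\xi^{j-i}h^i,$$
the products being formed in $K[t]$. The exponent of $\lambda$ is zero when $j=k$
and $i=1$, and is otherwise negative. Thus $\Delta(h)\in\calO^m$, and the reduction
of $\Delta(h)$ is $ka_kx_0^{k-1}\tilde h$. In particular, every point of $U$ is the
reduction of $\Delta(h)$ for some $h\in W'\cap\calO^n$.

Now let $Q\in I(S+f(X),\mu+M)$, and let $z\in S$ and $|\bfi|<\mu$. The polynomial
$Q^{(\bfi)}(z+f(x))$ belongs to $\grS$, and hence vanishes on $W(K)$. The translate
$Q(\,\cdot\,+f(x^*))$ therefore vanishes to order $\mu$ at all the points
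\begin{equation}\label{2.3}
z+\Delta(h)\qquad(z\in S,\ h\in W'\cap\calO^n).
\end{equation}
Let $e=\dim I(S+f(X),\mu+M)$. These translates span a space over $K$ of dimension
$e$, whose members have degree at most $D$ and vanish to order $\mu$ at the points
(\ref{2.3}). Write down the coefficient matrix of a basis, select an $e\times e$
minor of largest absolute value, and change the basis so that the corresponding
submatrix is the identity. By Cramer's rule, the new basis has coefficients in
$\calO$. Its members reduce to $e$ linearly independent polynomials over $\Omega$,
each vanishing to order $\mu$ on $S+U$. Hence $\dim I(S+U,\mu)\ge e$, and the lemma
follows.
\end{proof}

It remains to count the conditions imposed by translates of a variety that lie in
distinct cosets of a subspace.

\begin{lemma}\label{lemma2.4}
Let $L$ be a subspace of $\dbF_q^m$, and let $U\subseteq L_\Omega$ be an
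irreducible variety of dimension $w$. Suppose that $\calZ\subseteq\dbF_q^m$ meets
$T$ cosets of $L$. Then
$$H(\calZ+U,2\nu)\ge Tq^w\nu^m/m!.$$
\end{lemma}

\begin{proof}
Put $r=m-\dim L$ and $l=\dim L-w$, and let $z_0$ be a smooth point of $U$. Choose
linear coordinates $(y,u,v)\in\Omega^r\times\Omega^w\times\Omega^l$ on $\Omega^m$
so that $y$ is defined over $\dbF_q$, the space $L_\Omega$ is given by $y=0$, and
the tangent space of $U-z_0$ at the origin is given by $y=v=0$. The set
$\calY=y(\calZ)\subseteq\dbF_q^r$ has $T$ elements.

Let $\grA$ be the span of the polynomials
\begin{equation}\label{2.4}
\prod_{i=1}^r\bigl(1-(y_i-\eta_i)^{q-1}\bigr)(y_i^q-y_i)^{e_i}
\qquad(\eta\in\calY,\ |\bfe|<\nu).
\end{equation}
At $\eta$, the lowest term in the expansion of (\ref{2.4}) is $\pm(y-\eta)^\bfe$.
At the other points of $\calY$ this polynomial vanishes to order $|\bfe|+1$. Given a
non-trivial linear combination, consider a pair $(\eta,\bfe)$ occurring in it with
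$|\bfe|$ minimal. The combination then has a non-zero derivative of order
$|\bfe|<\nu$ at $\eta$. Thus the polynomials (\ref{2.4}) are linearly independent,
and no non-zero member of $\grA$ vanishes to order $\nu$ throughout $\calY$.

Let $\grB$ be the span of the monomials $u^\bfj v^\bfe$ with $|\bfj|\le q\nu$ and
$|\bfe|<\nu$. This space is invariant under translation. The members of
$\grA\otimes\grB$ have degree at most $(qm+q\nu)+(q\nu+\nu)\le D$, and
$$\dim(\grA\otimes\grB)\ge T\,\frac{\nu^r}{r!}\cdot\frac{(q\nu)^w}{w!}\cdot
\frac{\nu^l}{l!}\ge Tq^w\frac{\nu^m}{m!}.$$
It therefore suffices to show that no non-zero $Q\in\grA\otimes\grB$ lies in
$I(\calZ+U,2\nu)$.

Suppose that there were such a polynomial. By the property of $\grA$ just
established, there is a point $z\in\calZ$, and a derivative of $Q$ with respect to
$y$ of order less than $\nu$, whose restriction to $y=y(z)$ is a non-zero member of
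$\grB$. On moving the origin to $z+z_0$, we obtain a non-zero $B\in\grB$ that
vanishes to order $\nu$ on $U-z_0$. Let $B_0$ be the non-zero homogeneous part of
$B$ of least degree, and let $u^\bfj v^\bfe$ be a monomial occurring in $B_0$.
Since $|\bfe|<\nu$, the derivative $B^{(\mathbf 0,\bfe)}$ vanishes on $U-z_0$. Its
lowest homogeneous part $B_0^{(\mathbf 0,\bfe)}$ must then vanish on the tangent
space $v=0$. But $B_0^{(\mathbf 0,\bfe)}(u,0)$ is the coefficient of $v^\bfe$ in
$B_0$, which is not zero. This contradiction completes the proof.
\end{proof}

\begin{proof}[The proof of Theorem \ref{theorem2.1}]
Put $L=L(\pi_1)+\dots+L(\pi_s)$. Let $U_j$ be the variety associated with $\pi_j$
in Lemma \ref{lemma2.3}, and let $U$ be the Zariski closure of $U_1+\dots+U_s$. The
product of the $U_j$ is irreducible, and has codimension at most $sb$ in the
product of the spaces $L(\pi_j)_\Omega$. Addition maps the latter space linearly
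onto $L_\Omega$, and so $U$ is irreducible with $\dim U\ge\dim L-sb$.

The points at which a polynomial vanishes to a given order form a closed set. Thus
$s$ applications of Lemma \ref{lemma2.3}, followed by one of Lemma \ref{lemma2.4},
yield
$$H(\calZ+sf(X),2\nu+sM)\ge H(\calZ+U,2\nu)\ge q^{-sb}|\calZ+L|\,\nu^m/m!.$$
Since $2\nu+sM\le7ks\nu$, we deduce from (\ref{2.2}) that
$$|\calZ+sf(X)|\binom{7ks\nu+m-1}{m}\ge q^{-sb}|\calZ+L|\,\frac{\nu^m}{m!}.$$
The theorem follows on dividing by $\nu^m$ and letting $\nu\to\infty$.
\end{proof}

\section{An auxiliary estimate for prime power moduli}
In order to exploit Theorem \ref{theorem2.1}, we need a polynomial $\pi$ for which a
given set meets many classes modulo $\pi^{k-1}$. Kalev and Ta-Shma \cite{KT} proved
a result of this kind for linear $\pi$ in large characteristic, by interpolating a
differential equation and counting its solutions. We follow their strategy. Our
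characteristic is fixed while the degrees grow, however, so that inseparable
equations occur, and we give the argument in full.

\begin{theorem}\label{theorem3.1}
Let $m$, $d$ and $r$ be natural numbers with $r<p$ and $m\le pd$, and let
$\calZ\subseteq\dbA_m$. Then there is an irreducible $\pi\in\dbA$ of degree $d$
such that the number of residue classes modulo $\pi^r$ met by $\calZ$ is at least
$$\tfrac16\min\bigl\{|\calZ|,\,(q^d/(8mr))^r\bigr\}.$$
\end{theorem}

Let $\calG$ be the set of elements of $\Omega$ of degree exactly $d$ over $\dbF_q$,
and recall that $|\calG|\ge\frac12q^d$. Put $e=\lfloor q^d/(8m)\rfloor$, so that
$2em\le\frac12|\calG|$. For $z\in\dbA$ we write
$$Jz=(z,z',\dots,z^{(r-1)}),$$
in which the derivatives are ordinary derivatives with respect to $t$. Suppose that
$\alpha\in\calG$ has minimal polynomial $\pi$. Since $r<p$, one has
$Jz_1(\alpha)=Jz_2(\alpha)$ if and only if $z_1\equiv z_2\pmod{\pi^r}$. Define
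$$\Gamma(\calZ)=\{(\alpha,Jz(\alpha)):\alpha\in\calG,\ z\in\calZ\}.$$
Finally, call a non-zero polynomial $R\in\dbF_q[t,y_0,\dots,y_{r-1}]$ {\it
admissible} if it has degree at most $em$ in $t$, and total degree at most $e$ in
$y$. For such $R$, and for $z\in\dbA_m$, the polynomial $R(t,Jz)$ has degree at
most $2em$.

\begin{lemma}\label{lemma3.2}
Under the hypotheses of Theorem \ref{theorem3.1}, suppose that $R$ is admissible
and that $R(t,Jz)=0$ for every $z\in\calZ$. Then
$|\Gamma(\calZ)|\ge\frac12|\calG||\calZ|$.
\end{lemma}

\begin{proof}
We use induction on the degree of $R$ in $y$. If this is zero, then $\calZ$ is
empty. Suppose then that it is positive.

If all the derivatives $\partial R/\partial y_j$ are zero, then we may write
$$R=\sum_{i=0}^{p-1}t^iR_i(t,y)^p.$$
The powers $1,t,\dots,t^{p-1}$ are linearly independent over $\dbF_q[t^p]$, and so
$R_i(t,Jz)=0$ for every $i$ and every $z\in\calZ$. Any non-zero $R_i$ is admissible
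and has smaller degree in $y$, so the inductive hypothesis applies.

Otherwise, let $j$ be the largest index for which $S=\partial R/\partial y_j$ is
non-zero. We claim that if $z_1,z_2\in\calZ$ and $\alpha\in\calG$ satisfy
\begin{equation}\label{3.1}
Jz_1(\alpha)=Jz_2(\alpha)\quad\text{and}\quad S(\alpha,Jz_1(\alpha))\ne0,
\end{equation}
then $z_1=z_2$. If not, let $\omega$ be the exact order of vanishing of
$\delta=z_1-z_2$ at $\alpha$. Then $\omega\ge r$, and
$\omega d\le\deg\delta<pd$, whence $\omega<p$. For $0\le l<r$, therefore, the
derivative $\delta^{(l)}$ has order exactly $\omega-l\ge1$ at $\alpha$. Express
$R(t,Jz_1)-R(t,Jz_2)$ as a telescoping sum, in which the variables $y_l$ are changed
one at a time. When $l<j$, the term corresponding to $y_l$ is divisible by
$\delta^{(l)}$, and so has order exceeding $\omega-j$. When $l>j$, the polynomial
$R$ involves $y_l$ only through $y_l^p$. The corresponding term is then divisible by
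$(\delta^{(l)})^p$, and has order at least $p>\omega-j$. By (\ref{3.1}), the term
with $l=j$ has order exactly $\omega-j$. The sum is consequently non-zero, contrary
to our hypothesis, and the claim follows.

Let $\calZ_0$ be the set of $z\in\calZ$ with $S(t,Jz)=0$. The inductive hypothesis,
applied to $S$, gives $|\Gamma(\calZ_0)|\ge\frac12|\calG||\calZ_0|$. When
$z\in\calZ\setminus\calZ_0$, one has $S(\alpha,Jz(\alpha))\ne0$ for at least
$|\calG|-2em\ge\frac12|\calG|$ elements $\alpha\in\calG$. The claim shows that the
points $(\alpha,Jz(\alpha))$ arising in this way are distinct. None lies in
$\Gamma(\calZ_0)$, since $S$ vanishes on that set. On adding the two contributions,
we complete the induction.
\end{proof}

\begin{proof}[The proof of Theorem \ref{theorem3.1}]
Put $B=\binom{e+r}{r}$, and note that
$$B\ge(e+1)^r/r!\ge(q^d/(8mr))^r.$$
The theorem is trivial when $B=1$. When $B\ge2$, take a subset $\calZ'$ of $\calZ$
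with
$$|\calZ'|=\min\{|\calZ|,\lfloor B/2\rfloor\}\ge\tfrac13\min\{|\calZ|,B\}.$$
An admissible polynomial has $(em+1)B$ coefficients at our disposal. The equations
$R(t,Jz)=0$ $(z\in\calZ')$ impose at most $(2em+1)|\calZ'|<(em+1)B$ linear
conditions on them, and so have a non-zero solution. By Lemma \ref{lemma3.2}, there
is some $\alpha\in\calG$ for which $Jz(\alpha)$ takes at least $\frac12|\calZ'|$
values as $z$ runs over $\calZ'$. We take $\pi$ to be the minimal polynomial of
$\alpha$.
\end{proof}

\section{Consequences for sumsets and exceptional sets}
The conclusions announced in the introduction now follow quickly.

\begin{proof}[The proof of Theorem \ref{theorem1.2}]
Take $X=\calX\cap\dbA_n$ in \S2. Since $\calX$ has high density, the parameters in
(\ref{2.1}) satisfy $c=o(n)$, $d=n-o(n)$ and $b=o(n)$. For large $n$, therefore, one
has $d\ge1$ and $m\le(k+1)d\le pd$. When $\pi$ has degree $d$, moreover,
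$$|L(\pi)|=Nq^{-(k-1)d}\ge P.$$
Hence Theorem \ref{theorem3.1}, with $r=k-1$, shows that for each
$\calY\subseteq\dbA_m$ there is a polynomial $\pi$ of degree $d$ with
$$|\calY+L(\pi)|\gg m^{-k}\min\{P|\calY|,N\}.$$

Suppose first that $\calZ\subseteq\dbA_m$. We apply the last estimate to
$\calZ$, then to $\calZ+L(\pi_1)$, and so on. This supplies $\pi_1,\dots,\pi_s$ with
\begin{equation}\label{4.1}
|\calZ+L(\pi_1)+\dots+L(\pi_s)|\gg m^{-ks}\min\{P^s|\calZ|,N\}.
\end{equation}
Since $(7ks)^m\le N^\kappa$ and $m^{ks}q^{sb}\ll N^\eps$, the desired bound follows
from Theorem \ref{theorem2.1}.

In general, divide $\calZ$ into its intersections $\calZ_i$ with the cosets of
$\dbA_m$. The sets $\calZ_i+s\calV$ are disjoint, and the bound just proved applies
to a translate of each $\calZ_i$. It remains only to note that
$\sum_i\min\{P^s|\calZ_i|,N\}\ge\min\{P^s|\calZ|,N\}$.
\end{proof}

The passage to exceptional sets is made through the inclusion on which \cite{KW} is
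based. If we put $\calZ_s=\overline{\calA+s\calV}\cap\dbA_m$, then
\begin{equation}\label{4.2}
\calZ_s-s\calV\subseteq\calAbar\cap\dbA_m.
\end{equation}
Note also that Theorem \ref{theorem1.2} applies to $-\calV$, since $f$ may be
replaced by $-f$.

\begin{proof}[The proof of Corollary \ref{corollary1.3}]
By (\ref{4.2}) and Theorem \ref{theorem1.2}, one has
$$N^\theta\ge|\calAbar|_m\gg N^{-\kappa-\eps}\min\{P^s|\calZ_s|,N\}.$$
As $\theta<1-\kappa$, the minimum cannot equal $N$ when $n$ is large. Thus
$$|\calZ_s|\ll N^{\kappa+\eps}P^{-s}|\calAbar|_m,$$
which is the first assertion. When $s>k(\theta+\kappa)$ and $\eps$ is small, the
right hand side tends to zero, and so $\calZ_s$ is eventually empty.
\end{proof}

For a single variable we do better by sharing the loss $N^\kappa$ among several
summands. We use Pl\"unnecke's inequality in the following form (see \cite{Pet}). If
$\calZ$ and $\calB$ are finite non-empty subsets of an abelian group, and
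$|\calZ+\calB|\le\rho|\calZ|$, then there is a non-empty $\calZ'\subseteq\calZ$ with
$|\calZ'+s\calB|\le\rho^s|\calZ'|$ for all $s\ge1$.

\begin{proof}[The proof of Theorem \ref{theorem1.1}]
We may suppose that $\calZ_1$ is non-empty. Put $\rho=|\calZ_1-\calV|/|\calZ_1|$.
Then $\rho\ge1$, and (\ref{4.2}) gives
\begin{equation}\label{4.3}
\rho|\calZ_1|\le|\calAbar|_m\le N^\theta.
\end{equation}
It therefore suffices to prove that
\begin{equation}\label{4.4}
\rho\gg P^{1-\kappa/(1-\theta)-\eps}.
\end{equation}
Let $s=\lceil k(1-\theta)\rceil$, so that $1\le s\le k$. By Pl\"unnecke's inequality
and Theorem \ref{theorem1.2}, there is a non-empty $\calZ'\subseteq\calZ_1$ for
which
$$\rho^s|\calZ'|\ge|\calZ'-s\calV|\gg N^{-\kappa-\eps}\min\{P^s|\calZ'|,N\}.$$
If the minimum is $P^s|\calZ'|$, then $\rho\gg P^{1-k\kappa/s-\eps}$, and
(\ref{4.4}) holds because $s\ge k(1-\theta)$. If the minimum is $N$, then we use
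(\ref{4.3}) and the inequality $s-1<k(1-\theta)$ to obtain
$$\rho^{k(1-\theta)}N^\theta\ge\rho^{s-1}N^\theta\ge\rho^s|\calZ'|\gg
N^{1-\kappa-\eps}.$$
Since $N\asymp P^k$, this again yields (\ref{4.4}).
\end{proof}

\section{Further remarks on abstract exceptional sets}
The method also shows that, outside a set of comparable size, there are many
representations.

\begin{theorem}\label{theorem5.1}
Under the hypotheses of Theorem \ref{theorem1.1}, all but
$$O\bigl(N^{\kappa+\eps-1/k}|\calAbar|_m\bigr)$$
of the polynomials $z\in\dbA_m$ satisfy $z-f(x)\in\calA$ for at least half of all
$x\in\dbA_n$.
\end{theorem}

\begin{proof}
Let $\calZ$ be the set of exceptions. For $z\in\calZ$, the set $X_z$ of
$x\in\dbA_n$ with $z-f(x)\notin\calA$ has more than $\frac12q^n$ elements. Lemma
\ref{lemma2.2} therefore applies to each $X_z$ with $c=0$, and gives $W=\Omega^n$ in
every case. The proof of Lemma \ref{lemma2.3} uses the set $X$ only to show, for one
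$z$ at a time, that certain polynomials vanish on $W$. With $-f$ in place of $f$, it
consequently gives
$$H\Bigl(\,\bigcup_{z\in\calZ}(z-f(X_z)),\,2\nu+M\Bigr)\ge H(\calZ+U,2\nu).$$
The union lies in $\calAbar\cap\dbA_m$. The proof of Theorem \ref{theorem2.1},
together with (\ref{4.1}) for $s=1$, now shows that
$|\calAbar|_m\gg N^{-\kappa-\eps}\min\{P|\calZ|,N\}$. We conclude as in the proof of
Corollary \ref{corollary1.3}.
\end{proof}

We finish by returning to the integers. Conjecture 7.2 of \cite{KW} is stated for an
arbitrary added set $\calB$, and in this generality it cannot hold. It would imply,
by \cite[Corollary 7.3]{KW}, that whenever the exceptional set of $\calA$ admits a
power saving, then for large $N$ one has
$$\bigl|\overline{\calA+\calB}\cap(2N,3N]\bigr|\le
\frac{2\,|\calAbar\cap(N,3N]|}{|\calB\cap(0,N]|}.$$
Take $\calB=\{1,2,3\}$, and let $\calAbar$ consist of the integers in the intervals
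$(10^j,10^j+10]$ with $j\ge2$. When $N=4\cdot10^{j-1}$, the left hand side is $8$
and the right hand side is $20/3$. Some hypothesis on $\calB$ is therefore needed.

For $k$th powers of integers, Theorem \ref{theorem1.1} is evidence that the
predicted bound is correct up to a factor $N^\eps$. Our proof does not transfer to
that setting. The argument of \S2 requires that the $k$th powers lie on an algebraic
variety of small dimension, and that of \S3 requires differentiation with respect to
$t$. We know of no substitute for either over the integers. A proof there would show
that $\gg N^{1-\eps}$ of the integers up to $N$ are sums of $k$ positive $k$th
powers, which to our knowledge is open for every $k\ge3$.

\end{document}
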